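\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1.1in]{geometry}
\usepackage[sort]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Necessary and Sufficient Conditions for Trace-class Data
  Augmentation in Bayesian Multivariate Linear Regression with
  Non-Gaussian Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $K$ be the Markov operator of the data augmentation (DA)
  algorithm for multivariate linear regression with a default improper
  prior and errors from a scale mixture of normals with mixing density
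  $h$.  \citet{qh} gave conditions on $h$ that are sufficient for $K$
  to be trace-class.  We give conditions that are necessary and
  sufficient.  With no regularity assumption on $h$, we show that $K$
  is compact if and only if the error density is rapidly varying at
  infinity, and that $K$ is trace-class for every data set if and only
  if one explicit univariate integral converges.  Under a weak
  monotonicity assumption, we also settle the question for each
  individual data set.  The answer depends on the data only through
  the linear dependencies among the observations, and an example shows
  that this can fail without the assumption.  Finally, when $h$ is
  polynomial near the origin, $K$ is never compact, but it has a
  spectral gap whenever the posterior is proper.  In particular, for
  Student's $t$ errors, posterior propriety implies geometric
  ergodicity, whatever the sample size and the degrees of freedom.
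\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that responses $y_i\in\RR^d$ are related to known covariates
$x_i\in\RR^p$, where $p,d\ge1$, by
\[
y_i=\beta^Tx_i+\Sigma^{\frac12}\varepsilon_i\;,\qquad i=1,\dots,n\;.
\]
The $p\times d$ matrix $\beta$ and the positive definite matrix
$\Sigma$ are unknown.  The errors are iid with density
$f_h(\varepsilon)=(2\pi)^{-d/2}L(\|\varepsilon\|^2)$, where
\[
L(s)=\int_0^\infty e^{-\frac{su}{2}}\,\mu(du)\;,\qquad
\mu(du)=u^{\frac d2}h(u)\,du\;,
\]
and $h$ is a probability density on $(0,\infty)$, the \textit{mixing
  density}.  We give $\theta=(\beta,\Sigma)$ the improper prior
density $|\Sigma|^{-a}$; the independence Jeffreys prior has
$a=(d+1)/2$.  Let $X$ and $y$ have rows $x_i^T$ and $y_i^T$, let
$\Lambda=(X:y)$ have rows $\lambda_i^T$, and put
\[
q=p+d\;,\qquad m=n-p+2a-d-1\;,\qquad \gamma=\frac{d(m+p)}{2}\;.
\]
Our standing assumptions are that the posterior, $\pi$, is proper and
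that
\begin{enumerate}
\item[($S1$)] $\mbox{rank}(\Lambda)=q$;
\item[($S2$)] $m>d-1$;
\item[($S3$)] $\mu$ is a finite measure.
\end{enumerate}
Given ($S1$)--($S3$), the posterior is proper provided that
\begin{enumerate}
\item[($S4$)] $\int_0^\infty u^{-(m-d)/2}h(u)\,du<\infty$
\end{enumerate}
\citep{fs,qh}.  We assume ($S4$) only where we say so.

To describe the DA algorithm of \citet{liu}, write
$r_i=r_i(\theta)=(y_i-\beta^Tx_i)^T\Sigma^{-1}(y_i-\beta^Tx_i)$ and
$r=(r_1,\dots,r_n)$, and let
$\omega(d\theta)=|\Sigma|^{-(m+q+1)/2}\,d\beta\,d\Sigma$.  Then $\pi$
is the $\theta$-marginal of the distribution proportional to
$e^{-r\cdot z/2}\,\omega(d\theta)\,\mu^n(dz)$.  The conditional
distributions are determined by
\[
\psi_s(du)=\frac{e^{-su/2}\mu(du)}{L(s)}\;,\qquad
\pi(d\theta|z)=\frac{e^{-r\cdot z/2}\,\omega(d\theta)}{C(z)}\;,
\]
where $C(z)$ is a normalizing constant.

\medskip\hrule\medskip
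\noindent One iteration of the DA algorithm, from state $\theta$:
\begin{enumerate}
\item Draw $Z_i\sim\psi_{r_i(\theta)}$, $i=1,\dots,n$, independently,
  and denote the outcome by $z$.
\item Draw the next state from $\pi(\cdot|z)$.  (This takes one inverse
  Wishart and one matrix normal draw.)
\end{enumerate}
\hrule\medskip

\noindent The resulting Markov operator, $K$, is self-adjoint and
positive on $L^2(\pi)$.  We write $\|K\|_0$ for its norm on the
functions with mean zero.  The operator is \textit{trace-class} if it
is compact with summable eigenvalues.  This property makes it possible
to compare the spectra of competing algorithms \citep{kh} and to
estimate the spectral gap \citep{qhk}.

Earlier work sorts mixing densities by their behavior at the origin.
A density $h$ is \textit{zero near the origin} if it vanishes on some
interval $(0,\eta)$.  It is \textit{polynomial near the origin} with
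power $c>-1$ if $h(u)/u^c$ has a finite positive limit at $0$.  It is
\textit{faster than polynomial near the origin} if, for each $c>0$,
$h(u)/u^c$ is strictly increasing near $0$.  \citet{hjkq} established
geometric ergodicity in the first and third cases, and in the second
when $c>m/2$.  For Student's $t$ errors with $\nu$ degrees of freedom
and the Jeffreys prior, \citet{rh} had required $n<\nu+p-2$, and
\citet{ham24} gave a milder sufficient condition that involves the
data.  Extending \citet{jh}, \citet{qh} (hereafter Q\&H) proved the
following.

\begin{theorem}[Q\&H]
  \label{thm:qh}
  Assume ($S4$).  The operator $K$ is trace-class if $h$ is zero near
  the origin, or if $h$ is positive near the origin and
  \begin{equation}
    \label{eq:qh}
    \int_0^\eta\frac{\mu(du)}{\mu((0,\zeta u))}<\infty
    \quad\mbox{for some $\zeta\in(1,2)$ and $\eta>0$.}
  \end{equation}
\end{theorem}

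Each of the three conditions in the main theorem of Q\&H is a special
case of these.  Q\&H observed that \eqref{eq:qh} fails when $h$ is
polynomial near the origin, and also for a particular density that is
faster than polynomial, and they left the status of $K$ in these cases
undecided.  \citet{ham26} has since shown that $K$ is not trace-class
when $d=a=1$ and $h$ is a gamma density.  He also obtained trace-class
results for a proper prior and for modified samplers.  We are not
aware of other necessary conditions.

Our results are expressed through the ratio
\[
R(s)=\frac{L(2s)}{L(s)}\in(0,1]\;,
\]
which equals $f_h(\sqrt2\,\varepsilon)/f_h(\varepsilon)$ when
$\|\varepsilon\|^2=s$.  Theorem~\ref{thm:main} in
Section~\ref{sec:main} shows that $K$ is compact exactly when
$R(s)\to0$.  It identifies exactly the mixing densities for which $K$
is trace-class regardless of the data, and this class is strictly
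larger than the one in Theorem~\ref{thm:qh}.  It also gives a criterion
for a fixed data set.  That criterion needs some notation, but for data
in general position it takes the following form.

\begin{corollary}
  \label{cor:gp}
  Suppose that $n>q$ and that every $q$ rows of $\Lambda$ are linearly
  independent.  Suppose also that, near the origin, $h$ is positive and
  $h(u/2)/h(u)$ is within constant factors of a non-decreasing
  function.  Then $K$ is trace-class if and only if, for some
  $\eta\in(0,1/e)$,
  \begin{equation}
    \label{eq:gp}
    \int_0^\eta\bigg[\frac{h(u/2)}{h(u)}\bigg]^{n}
    \Big(\log\frac1u\Big)^{q-1}\Big(\log\log\frac1u\Big)^{\gamma}\,
    \frac{du}{u}<\infty\;.
  \end{equation}
\end{corollary}

The monotonicity holds, for instance, if $\log h(e^x)$ is concave near
$x=-\infty$.  Note the $n$th power in \eqref{eq:gp}, which has no
counterpart in \eqref{eq:qh}.  For the undecided example of Q\&H, it
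leads to the answer that $K$ is trace-class if and only if
$n\log2>p+d$.

Section~\ref{sec:main} contains the main theorem and its proof.
Section~\ref{sec:ftp} applies it to densities that are faster than
polynomial near the origin, and shows that some regularity is needed
in the criterion for a fixed data set.  In Section~\ref{sec:poly}, we
prove that, although compactness fails in the polynomial case, there
is always a spectral gap.  Section~\ref{sec:Haar} concerns the Haar
PX-DA algorithm.  Several calculations are deferred to the Appendices.

\section{Main Result}
\label{sec:main}

We write $f\lesssim g$ if $f$ is at most a constant multiple of $g$,
and $f\asymp g$ if also $g\lesssim f$.  Constants may depend on $h$,
$a$, the data, and other quantities that have been fixed.  Let
$\ell(s)=\log\{e/R(s)\}$.

A \textit{flag}, $\cF$, is a chain of subspaces
$\{0\}=U_0\subset U_1\subset\dots\subset U_q=\RR^q$ in which $U_k$ has
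dimension $k$ and is spanned by rows of $\Lambda$.  There are finitely
many flags.  Given one, let
\[
G_k=\{i:\lambda_i\in U_k\setminus U_{k-1}\}\;,\qquad n_k=|G_k|\ge1\;.
\]
Let $\cX$ be the set of $k$ for which the span of
$\{x_i:\lambda_i\in U_k\}$ is larger than that of
$\{x_i:\lambda_i\in U_{k-1}\}$.  It has $p$ elements.  Put
$\gamma_k=d/2$ for $k\in\cX$ and $\gamma_k=m/2$ for $k\notin\cX$, so
that $\sum_k\gamma_k=\gamma$.  For a non-increasing function
$g:[0,\infty)\to(0,\infty)$, define
\[
\cS(g,\cF)=\sum_{0\le j_1\le\dots\le j_q}\;\prod_{k=1}^q
g(j_k)^{n_k}\,\big[\log(j_k+2)\big]^{\gamma_k}\;,
\]
where the $j_k$ are integers.  We call $g$ an \textit{upper gauge} for
$h$ if, for some $B\ge1$ and all large $t$,
\[
R(e^t)\le B\,g(t/B)+Be^{-t}\;.
\]
We call it a \textit{gauge} if, in addition, $R(e^t)\ge g(Bt)/B$ for
all large $t$.  Every $h$ has an upper gauge, namely
$g(t)=\sup_{s\ge e^t}R(s)$, and this is a gauge if $R$ is eventually
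non-increasing.  A gauge can often be read off from $h$, as the next
result shows.  Its proof is in Appendix~\ref{app:gauge}.

\begin{proposition}
  \label{prop:gauge}
  Suppose that, near the origin, $h$ is positive and
  $h(u/2)/h(u)\asymp g(\log(1/u))$, with $g$ as above.  Then $g$ is a
  gauge for $h$.
\end{proposition}

\begin{theorem}
  \label{thm:main}
  Let $h$ be any mixing density.
  \begin{enumerate}
  \item $K$ is compact if and only if $R(s)\to0$ as $s\to\infty$.
  \item Fix $n\ge q$ and $a$, and assume ($S4$).  Then $K$ is
    trace-class for every $n\times q$ matrix $\Lambda$ of rank $q$ if
    and only if
    \begin{equation}
      \label{eq:univ}
      \int_1^\infty R(s)\,\ell(s)^{\frac{\max\{m,d\}}{2}}\,
      \frac{ds}{s}<\infty\;.
    \end{equation}
  \item Fix $\Lambda$.  If $g$ is an upper gauge for $h$ and
    $\cS(g,\cF)<\infty$ for every flag $\cF$, then $K$ is trace-class.
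    If $g$ is a gauge, then this condition is also necessary.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The hypotheses of Theorem~\ref{thm:qh} do not involve the data, so
  by part 2 they imply \eqref{eq:univ}.  Thus part 2 contains the main
  theorem of Q\&H, and it is the best possible result of that type.
\end{remark}

\begin{remark}
  If $h$ has no gauge and \eqref{eq:univ} fails, then for a fixed data
  set we obtain only the necessary condition in part 1 and the
  sufficient condition in part 3.  Proposition~\ref{prop:irreg} below
  shows that no criterion based on $h$, $a$ and the flags alone can
  cover all such cases.
\end{remark}

A zero row of $\Lambda$ has $r_i\equiv0$ and affects $K$ only through
$m$.  None of the proofs uses the relation between $m$ and $n$.  In
the proofs in Sections~\ref{sec:main}--\ref{sec:poly} we therefore
delete zero rows and keep $m$ fixed.

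Let $\pi_Z(dz)\propto C(z)\mu^n(dz)$ be the marginal law of the latent
vector, and define $P:L^2(\pi_Z)\to L^2(\pi)$ by
$Pf(\theta)=E[f(Z)|\theta]$.  Then $K=PP^*$.  So $K$ is compact if and
only if $P$ is, and $K$ is trace-class if and only if the kernel of $P$
is square integrable \citep[cf.][Theorem 2]{qhk}.  With
$F(u,s)=e^{-su}/L(s)$, the squared $L^2$ norm of this kernel is
\begin{equation}
  \label{eq:T}
  T=\iint\frac{\prod_iF(z_i,r_i)}{C(z)}\,\mu^n(dz)\,\omega(d\theta)
  =\int\Big[\prod_iR(r_i)\Big]\,E\Big[\frac1{C(Z)}\Big]\,
  \omega(d\theta)\;,
\end{equation}
where, in the last expression, the $Z_i\sim\psi_{2r_i}$ are
independent.

Let $D_z=\mbox{diag}(z)$ and
$S_z=y^TD_zy-y^TD_zX(X^TD_zX)^{-1}X^TD_zy$.  Integrating out $\beta$
and then $\Sigma$ gives
\begin{equation}
  \label{eq:C}
  C(z)\propto|X^TD_zX|^{-\frac d2}\,|S_z|^{-\frac m2}
  =|X^TD_zX|^{\frac{m-d}2}\,|\Lambda^TD_z\Lambda|^{-\frac m2}
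\end{equation}
for every $z\in[0,\infty)^n$ such that $\Lambda^TD_z\Lambda$ is
nonsingular.  By its definition $C$ is non-increasing in each
coordinate, and by \eqref{eq:C}, $C(tz)=t^{-\gamma}C(z)$.

It is also useful to change variables.  Let $W$ be a $q\times d$
matrix with upper $p\times d$ block $W_1$ and nonsingular lower block
$W_2$, and put $\beta=-W_1W_2^{-1}$ and $\Sigma^{-1}=W_2W_2^T$.  We
have $dW_1=|\det W_2|^p\,d\beta$ for fixed $W_2$.  The image of $dW_2$
is proportional to $|\Sigma|^{1/2}\,d(\Sigma^{-1})
=|\Sigma|^{1/2-d-1}\,d\Sigma$.  Hence
\begin{equation}
  \label{eq:W}
  r_i=\|W^T\lambda_i\|^2\;,\quad\mbox{and $\omega$ is proportional to
    the image of}\quad|\det W_2|^{m-d}\,dW\;.
\end{equation}

The proof of Theorem~\ref{thm:main} rests on four lemmas.  For $b>0$,
define
\[
M_b(s)=\int_0^\infty(su)^bF(u,s)\,\mu(du)\;,\qquad
J_b=\int_0^\infty M_b(s)\,\frac{ds}s\;.
\]

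\begin{lemma}
  \label{lem:tail}
  If $s>0$ and $Z\sim\psi_{2s}$, then
  \begin{equation}
    \label{eq:tail}
    \Pr(sZ>x)\le\frac{e^{-x/2}}{R(s)}\;,\qquad
    \Pr(sZ<x)\le e^xR(2s)\;.
  \end{equation}
  Moreover, $M_b\lesssim R\,\ell^b\lesssim R^{1/2}$ and
  $\int_0^1M_b(s)\,ds/s<\infty$.  If $R(s)\to0$, then
  $M_b(s)\gtrsim R(s)\,\ell(2s)^b$ for large $s$.
\end{lemma}

\begin{proof}
  We have $Ee^{sZ/2}=1/R(s)$ and $Ee^{-sZ}=R(2s)$, so \eqref{eq:tail}
  is Markov's inequality.  Now $M_b(s)=R(s)E(sZ)^b$.  The first
  inequality in \eqref{eq:tail} gives $E(sZ)^b\lesssim\ell(s)^b$, and
  the second gives
  \begin{equation}
    \label{eq:median}
    \Pr\Big(sZ\ge\log\frac1{2R(2s)}\Big)\ge\frac12\;,
  \end{equation}
  which yields the lower bound.  Finally, Fubini's theorem shows that
  $\int_0^1M_b(s)\,ds/s\le\Gamma(b)L(0)/L(1)$.
\end{proof}

The idea of estimating $C(z)$ by ordering the latent variables goes
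back to \citet{fs}.  We need a two-sided estimate for arbitrary data.
Say that a flag, together with indices $b_k\in G_k$, \textit{orders}
$z\in[0,\infty)^n$ if
\[
z_{b_1}\ge\dots\ge z_{b_q}>0\qquad\mbox{and}\qquad z_i\le z_{b_k}
\mbox{ for all }i\in G_k\mbox{ and all }k\;.
\]
Every $z\in(0,\infty)^n$ is ordered in this way by some flag: choose
$b_k$ to maximize $z_i$ among the rows outside $U_{k-1}$.

\begin{lemma}
  \label{lem:C}
  If $(\cF,b)$ orders $z$, then
  $C(z)\asymp\prod_kz_{b_k}^{-\gamma_k}$.
\end{lemma}

\begin{proof}
  By the Cauchy--Binet formula, $|\Lambda^TD_z\Lambda|$ is comparable
  to the maximum of $\prod_{i\in I}z_i$ over the sets $I$ that index a
  basis of $\RR^q$.  Such a set has at most $k-1$ rows in $U_{k-1}$,
  so its $k$th largest $z_i$ is at most $z_{b_k}$.  The maximum is
  therefore attained at $I=\{b_1,\dots,b_q\}$.  The same argument,
  applied to the spans of $\{x_i:\lambda_i\in U_k\}$, gives
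  $|X^TD_zX|\asymp\prod_{k\in\cX}z_{b_k}$.  Now use \eqref{eq:C}.
\end{proof}

\begin{lemma}
  \label{lem:cell}
  For each flag there is an $A>1$ with the following property.  If
  $s_1>0$ and $s_k\ge As_{k-1}$ for $k\ge2$, then the set
  \[
  \mathcal E(s_1,\dots,s_q)=\{\theta:s_k\le r_i\le As_k
  \mbox{ for all $i\in G_k$ and all $k$}\}
  \]
  has $\omega$-measure $\gtrsim\prod_ks_k^{\gamma_k}$.
\end{lemma}

\begin{proof}
  Choose $f_k\in U_k\setminus U_{k-1}$, taking
  $f_k\in\{0\}\times\RR^d$ when $k\notin\cX$.  For $i\in G_k$, write
  $\lambda_i=\sum_{l\le k}\alpha_{il}f_l$.  After rescaling the $f_k$,
  we may assume that $|\alpha_{ik}|\ge2$.  In the linear coordinates
  $w_k=W^Tf_k$, $\det W_2$ is a nonzero multiple of
  $\det(w_k)_{k\notin\cX}$.  So, by \eqref{eq:W} and scaling, the
  region where $s_k\le\|w_k\|^2\le4s_k$ for all $k$ has measure
  proportional to $\prod_ks_k^{\gamma_k}$.  If $A$ is large, then on
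  this region $\|\sum_{l<k}\alpha_{il}w_l\|\le\sqrt{s_k}$ for
  $i\in G_k$.  Hence
  $s_k\le r_i\le(2|\alpha_{ik}|+1)^2s_k\le As_k$.
\end{proof}

\begin{lemma}
  \label{lem:series}
  If $\cS(g,\cF)<\infty$, then the series remains finite when $g(t)$
  is replaced by $g(ct)$, for any $c>0$, or by $g(t)+(t+2)^{-q-1}$.
\end{lemma}

\begin{proof}
  For the first claim we may take $c<1$.  Then
  $g(cj)\le g(\lfloor cj\rfloor)$.  The map
  $j\mapsto\lfloor cj\rfloor$ preserves order, is boundedly
  many-to-one, and changes $\log(j+2)$ by a bounded factor.

  For the second, group the terms according to the largest $l$ with
  $g(j_l)<(j_l+2)^{-q-1}$.  The terms with no such $l$ sum to
  $\lesssim\cS(g,\cF)$.  Otherwise, the factors with $k\le l$ sum to
  $\lesssim\sum_j(j+2)^{l-q-2}[\log(j+2)]^\gamma<\infty$.  The sum of
  the remaining factors is bounded by a multiple of the part of
  $\cS(g,\cF)$ with $j_1=\dots=j_l=0$.
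\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
  Assume that $R(s)\to0$.  We use the drift function
  $V=1+\sum_ir_i$, as in \citet{rh} and \citet{hjkq}, and the known
  principle that an arbitrarily strong drift leads to compactness
  \citep[see, e.g.,][]{wu}.  Differentiating
  $C(tz)=t^{-\gamma}C(z)$ gives $E[r\cdot z\,|\,z]=2\gamma$, so
  $E[r_i|z]\le2\gamma/z_i$.  Also,
  \[
  \int\frac{\psi_s(du)}u=\frac1{2L(s)}\int_s^\infty L(t)\,dt
  =\frac s2\int_1^\infty\frac{L(ts)}{L(s)}\,dt\;.
  \]
  Since $\log L$ is convex, $L(ts)/L(s)\le R(s)^{t-1}$ for
  $1\le t\le2$.  For $t\ge2^k$, the ratio is at most
  $[\sup_{s'\ge s}R(s')]^k$.  The displayed quantity is thus $o(s)$ as
  $s\to\infty$, and it is bounded on bounded sets.  So for each
  $\epsilon>0$ there is an $N$ such that $KV\le\epsilon V$ off the set
  $H=\{V\le N\}$.

  If $f$ vanishes on $H$, then reversibility and the inequality
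  \[
  2|f(\theta)f(\theta')|\le f(\theta)^2\frac{V(\theta')}{V(\theta)}
  +f(\theta')^2\frac{V(\theta)}{V(\theta')}
  \]
  give $\langle f,Kf\rangle\le\int f^2(KV/V)\,d\pi\le\epsilon\|f\|^2$.
  Hence $\|1_{H^c}P\|\le\sqrt\epsilon$.  On the other hand, $1_HP$ is
  Hilbert--Schmidt, because the part of \eqref{eq:T} with
  $\theta\in H$ is at most
  \[
  L(N)^{-n}\int\frac{C(2z)}{C(z)}\,\mu^n(dz)
  =2^{-\gamma}\Big[\frac{L(0)}{L(N)}\Big]^n\;.
  \]
  So $P$ is a norm limit of compact operators, and $K$ is compact.

  Conversely, suppose that $R(s)\ge\delta$ for arbitrarily large $s$,
  where $0<\delta<3/4$.  Since $h$ is a density,
  $L(s)\le\sup_uu^{d/2}e^{-su/2}\lesssim s^{-d/2}$.  As
  $3/4>2^{-1/2}$, for any $s>0$ there is a first $k\ge1$ with
  $R(2^ks)\le3/4$.  Replacing $s$ by $2^{k-1}s$, we find arbitrarily
  large $s$ with
  \[
  R(s)\ge\delta\qquad\mbox{and}\qquad R(2s)\le3/4\;.
  \]
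  We consider only such $s$.  Choose $x$ with
  $e^{-x/2}/\delta\le0.05$, and let $I_s=[1/(8s),x/s]$.  Since
  $\frac34e^{1/8}<0.85$, \eqref{eq:tail} gives $\psi_{2s}(I_s)\ge0.1$.
  Hence $\mu(I_s)\ge0.1\,\delta L(s)$.

  Fix a flag, and a compact interval $I\subset(0,\infty)$ with
  $\mu(I)>0$.  Let $\mathcal E_s=\mathcal E(A,\dots,A^{q-1},s)$, and
  let $\mathcal D_s$ be the set of $z$ with $z_i\in I_s$ for
  $i\in G_q$ and $z_i\in I$ otherwise.  On
  $\mathcal E_s\times\mathcal D_s$, $r\cdot z$ is bounded uniformly in
  $s$.  For $\theta\in\mathcal E_s$ and $i\in G_q$ we have
  $L(r_i)\le L(s)$, and it follows that
  $\Pr(Z\in\mathcal D_s|\theta)\gtrsim1$.  For $z\in\mathcal D_s$ and
  $s$ large, Lemmas~\ref{lem:C} and~\ref{lem:cell} give
  \[
  \pi(\mathcal E_s|z)\gtrsim\frac{\omega(\mathcal E_s)}{C(z)}
  \gtrsim\frac{s^{\gamma_q}}{s^{\gamma_q}}=1\;.
  \]
  Therefore $K1_{\mathcal E_s}\gtrsim1$ on $\mathcal E_s$.  Along a
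  sequence of $s$ for which the sets $\mathcal E_s$ are disjoint, the
  functions $f_s=1_{\mathcal E_s}/\pi(\mathcal E_s)^{1/2}$ are
  orthonormal and $\langle f_s,Kf_s\rangle\gtrsim1$.  So $K$ is not
  compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
  Assume \eqref{eq:univ}.  By Lemma~\ref{lem:tail}, $J_{d/2}$ and
  $J_{m/2}$ are finite.  We treat $m\ge d$ here.  The case $d-1<m<d$,
  which cannot occur if $2a$ is an integer, is in
  Appendix~\ref{app:small}.  Since
  $S_z\preceq(y-X\beta)^TD_z(y-X\beta)$, the Cauchy--Binet formula and
  Hadamard's inequality give
  \[
  |W_2^TS_zW_2|\le\Big|\sum_iz_i(W^T\lambda_i)(W^T\lambda_i)^T\Big|
  \le\prod_i(1+z_ir_i)\;.
  \]
  By \eqref{eq:C}, it follows that
  \[
  \frac{|\det W_2|^{m-d}}{C(z)}\propto
  |\Lambda^TD_z\Lambda|^{\frac d2}\,|W_2^TS_zW_2|^{\frac{m-d}2}
  \lesssim\sum_I\prod_{i\in I}z_i^{\frac d2}\,
  \prod_{i=1}^n(1+z_ir_i)^{\frac{m-d}2}\;,
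  \]
  where $I$ runs over the bases among the rows.  Insert this in
  \eqref{eq:T} using \eqref{eq:W}, and integrate out $z$.  Each
  $i\notin I$ contributes a bounded factor, and each $i\in I$
  contributes $\lesssim r_i^{-d/2}[M_{d/2}(r_i)+M_{m/2}(r_i)]$.  The
  vectors $W^T\lambda_i$, $i\in I$, are linear coordinates for $W$.
  Passing to polar coordinates in each, we get
  $T\lesssim(J_{d/2}+J_{m/2})^q<\infty$.

  For the converse, let $\Lambda$ be the $q\times q$ identity matrix
  followed by $n-q$ zero rows.  Then
  $1/C(z)\propto\prod_{k\le p}z_k^{d/2}\prod_{p<k\le q}z_k^{m/2}$.
  Polar coordinates in the rows of $W$ show that $T$ is a positive
  multiple of $J_{d/2}^{\,p}J_{m/2}^{\,d}$.  Let
  $\kappa=\max\{m,d\}/2$.  If $K$ is trace-class, then
  $J_\kappa<\infty$, and $R(s)\to0$ by part 1.  By
  Lemma~\ref{lem:tail},
  $\int_1^\infty R(s)\ell(2s)^\kappa\,ds/s<\infty$, and in particular
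  $\int_1^\infty R(s)\,ds/s<\infty$.  Where $\ell(s)>2\ell(2s)$, we
  have $R(s)\ell(s)^\kappa\lesssim e^{-\ell(s)/2}\le R(2s)$.  Thus
  $R(s)\ell(s)^\kappa\lesssim R(s)\ell(2s)^\kappa+R(2s)$ for all $s$,
  and \eqref{eq:univ} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
  We begin with sufficiency.  Choose $u_0$ with $\mu((0,u_0])>0$.  For
  $j\in\mathbb Z$, let $j^+=\max\{j,0\}$ and
  \[
  u_j=u_0e^{-j}\;,\quad\Delta_j=(u_{j+1},u_j]\;,\quad
  \tau_j=\log(j^++2)\;,\quad
  \bar g(j)=g\Big(\frac{j^+}{4B}\Big)+(j^++2)^{-q-1}\;.
  \]
  By Lemma~\ref{lem:series}, $\cS(\bar g,\cF)<\infty$ for every flag.
  We need two estimates, both uniform in $j$ and $s\ge0$.  The first is
  \begin{equation}
    \label{eq:est1}
    \int_0^{u_j}F(u,s)\,\mu(du)\lesssim\bar g(j)\;.
  \end{equation}
  The left side is at most $R(s)\le1$, so we may take $j$ large.  Let
  $s_*=u_j^{-1/2}$.  If $s<s_*$, then the left side is at most
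  \[
  \frac{\mu((0,u_j])}{L(s_*)}\le e^{\frac12}\frac{L(s_*^2)}{L(s_*)}
  \le e^{\frac12}R(s_*)\;.
  \]
  In all cases it is therefore at most
  $e^{1/2}\sup_{s'\ge s_*}R(s')$.  Since $\log s_*\ge j/4$,
  \eqref{eq:est1} follows from the definition of an upper gauge.

  Next, let $\epsilon_j=\bar g(j)$ for $j\ge0$, let
  $\epsilon_j=\mu(\Delta_j)$ for $j<0$, and let
  $\hat u_j=u_j/\{2e(q+1)\tau_j\}$.  The second estimate is
  \begin{equation}
    \label{eq:est2}
    \int_{\Delta_j}F(u,s)\,\mu(du)\lesssim\epsilon_j\,
    e^{-s\hat u_j/2}\;.
  \end{equation}
  Put $\xi=su_j/(2e)$, so that
  $s\hat u_j/2=\xi/\{2(q+1)\tau_j\}\le\xi/2$.  If $j<0$, then
  $L(s)\gtrsim e^{-su_0/2}$ gives
  $F(u,s)\lesssim e^{-su/2}\le e^{-\xi}$ on $\Delta_j$, which suffices.
  If $j\ge0$ and $\xi\le2(q+1)\tau_j$, then \eqref{eq:est2} follows
  from \eqref{eq:est1}.  In the remaining case, the left side of
  \eqref{eq:est2} is at most
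  $e^{-\xi}\psi_s(\Delta_j)\le(j+2)^{-q-1}e^{-\xi/2}$.

  Now $(0,\infty)^n$ is covered by the sets
  \[
  \{z:z_{b_k}\in\Delta_{j_k}\mbox{ and }z_i\le u_{j_k}
  \mbox{ for all $i\in G_k$ and all $k$}\}\;,
  \]
  as $(\cF,b)$ and the integers $j_1\le\dots\le j_q$ vary.  On such a
  set, $1/C(z)\lesssim\prod_ku_{j_k}^{\gamma_k}$, by monotonicity and
  Lemma~\ref{lem:C}.  In \eqref{eq:T}, integrate out the $z_{b_k}$
  using \eqref{eq:est2} and the other coordinates using
  \eqref{eq:est1}.  The contribution of the set is at most a constant
  times
  \[
  \Big[\prod_ku_{j_k}^{\gamma_k}\,\epsilon_{j_k}\,
  \bar g(j_k)^{n_k-1}\Big]
  \int\exp\Big\{-\frac12\sum_kr_{b_k}\hat u_{j_k}\Big\}\,
  \omega(d\theta)\;.
  \]
  The integral is $C(\hat z)$, where $\hat z_{b_k}=\hat u_{j_k}$ and
  the other coordinates are zero.  Since $\hat u_j$ decreases in $j$,
  Lemma~\ref{lem:C} applies to $\hat z$, and the contribution is
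  $\lesssim\prod_k\epsilon_{j_k}\bar g(j_k)^{n_k-1}
  \tau_{j_k}^{\gamma_k}$.  Because $\sum_{j<0}\epsilon_j<\infty$, the
  terms with $l$ negative indices sum to at most a multiple of the
  terms of $\cS(\bar g,\cF)$ with $j_1=\dots=j_l=0$.  Hence
  $T\lesssim\sum_\cF\cS(\bar g,\cF)<\infty$.

  For necessity, let $g$ be a gauge, suppose that $T<\infty$, and fix
  a flag.  Take $A$ from Lemma~\ref{lem:cell}, and let
  $s_k=(2A)^{j_k}$, where $j_0\le j_1<\dots<j_q$ and $j_0$ is large.
  The corresponding sets $\mathcal E(s_1,\dots,s_q)$ are disjoint.  On
  each, $R(r_i)\gtrsim g(B'j_k)$ for $i\in G_k$, where $B'$ is a
  constant.  Let $\rho_j$ be one of the two sequences $1$ and
  $\log(j+2)$, and suppose that
  \begin{equation}
    \label{eq:rho}
    \log\frac1{2R(2s)}\gtrsim\rho_j\qquad
    \mbox{for $j\ge j_0$ and $(2A)^j\le s\le A(2A)^j$.}
  \end{equation}
  By \eqref{eq:median}, with probability at least $2^{-n}$ the
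  variables in \eqref{eq:T} satisfy $Z_i\gtrsim\rho_{j_k}/s_k$ for all
  $i\in G_k$ and all $k$.  The numbers $\rho_{j_k}/s_k$ decrease in
  $k$, so Lemma~\ref{lem:C} gives
  $E[1/C(Z)]\gtrsim\prod_k(\rho_{j_k}/s_k)^{\gamma_k}$.  By
  Lemma~\ref{lem:cell},
  \begin{equation}
    \label{eq:lower}
    \sum_{j_0\le j_1<\dots<j_q}\;\prod_kg(B'j_k)^{n_k}
    \rho_{j_k}^{\gamma_k}\lesssim T<\infty\;.
  \end{equation}

  By part 1, \eqref{eq:rho} holds with $\rho_j=1$.  Then
  \eqref{eq:lower} shows that $\sum_jg(B'j)^{n_q}<\infty$.  As $g$ is
  monotone, $g(t)\lesssim t^{-1/n}$, and so $R(e^t)\lesssim t^{-1/n}$.
  Consequently, after increasing $j_0$, both \eqref{eq:rho} and
  \eqref{eq:lower} hold with $\rho_j=\log(j+2)$.  Replace $j_k$ by
  $j_k+j_0+k$ in \eqref{eq:lower}, and note that
  $g(B'(j+j_0+k))\gtrsim g(2B'j)$.  This gives
  $\cS(g(2B'\,\cdot),\cF)<\infty$, and Lemma~\ref{lem:series} gives
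  $\cS(g,\cF)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gp}]
  By Proposition~\ref{prop:gauge}, there is a gauge $g$ with
  $h(u/2)/h(u)\asymp g(\log(1/u))$.  Let
  $a_i=g(2^i-1)\,2^{iq/n}(i+1)^{\gamma/n}$.  Since $g$ is monotone,
  \eqref{eq:gp} is equivalent to
  $\sum_{j\ge2}g(j)^nj^{q-1}(\log j)^\gamma<\infty$, and also to
  $\sum_ia_i^n<\infty$.  Every flag has $n_1=\dots=n_{q-1}=1$ and
  $\sum_kn_k=n$.  Keeping only the terms of $\cS(g,\cF)$ with
  $j_1\ge j_q/2$ shows that \eqref{eq:gp} is necessary.

  For sufficiency, group the $j$ with $2^i\le j+1<2^{i+1}$ to get
  \[
  \cS(g,\cF)\lesssim\sum_{i_1\le\dots\le i_q}\;\prod_ka_{i_k}^{n_k}\,
  \prod_{k<q}2^{-(1-\frac qn)(i_q-i_k)}
  \Big(\frac{i_k+1}{i_q+1}\Big)^{\gamma_k-\frac\gamma n}\;.
  \]
  The second product is $\lesssim\prod_{k<q}2^{-\epsilon(i_q-i_k)}$
  with $\epsilon=(1-q/n)/2>0$, and the first is at most
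  $\sum_ka_{i_k}^n$.  Hence $\cS(g,\cF)\lesssim\sum_ia_i^n$.
\end{proof}

\section{Mixing densities that are faster than polynomial near the
  origin}
\label{sec:ftp}

If $h$ is faster than polynomial near the origin, then
$h(u/2)/h(u)\to0$.  Inequality \eqref{eq:Rup} in
Appendix~\ref{app:gauge} then shows that $R(s)\to0$.  So $K$ is compact
for \textit{every} density in this class.  Whether it is trace-class
can depend on the data.  Define
\[
\sigma(\Lambda)=\min_U\frac{\#\{i:\lambda_i\notin U\}}{q-\dim U}\;,
\]
where $U$ ranges over the proper subspaces of $\RR^q$ that are spanned
by rows, including $\{0\}$.  (In matroid theory this quantity is known
as the strength.)  It lies between $1$ and $n/q$.  It equals $n/q$ in
general position, and it equals $1$ if the removal of some row lowers
the rank.

\begin{corollary}
  \label{cor:power}
  Suppose that, near the origin, $h$ is positive and
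  $h(u/2)/h(u)\asymp[\log(1/u)]^{-\alpha}$, where $\alpha>0$.  Then
  $K$ is trace-class if and only if $\alpha\,\sigma(\Lambda)>1$.
\end{corollary}

\begin{proof}
  The function $g(t)=(t+1)^{-\alpha}$ is a gauge.  Summing over
  $j_q,j_{q-1},\dots,j_1$ in turn, we see that $\cS(g,\cF)<\infty$ if
  and only if $\alpha(n_k+\dots+n_q)>q-k+1$ for every $k$.  The sum in
  parentheses counts the rows outside $U_{k-1}$, and every $U$ in the
  definition of $\sigma$ belongs to some flag.
\end{proof}

The example left undecided by Q\&H is
\[
h(u)\propto u^{-\frac d2-1}\exp\{(\log u)\log(-\log u)\}\;,\qquad
0<u<1\;.
\]
With $x=\log(1/u)$, the ratio $h(u/2)/h(u)$ is proportional to
\[
\exp\{x\log x-(x+\log2)\log(x+\log2)\}\asymp x^{-\log2}\;.
\]
So $K$ is trace-class if and only if $\sigma(\Lambda)\log2>1$.  In
general position this reads $n\log2>p+d$.  For all other data, $K$ is
compact but its eigenvalues are not summable.

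The logarithmic factors in our criteria cannot be ignored.  For
$\alpha>0$ and $\alpha'\ge0$, let
\[
h(u)\propto\exp\Big\{-\int_3^{\log(1/u)}
\big(\alpha\log_2t+\alpha'\log_2\log t\big)\,dt\Big\}\;,\qquad
0<u<e^{-3}\;.
\]
Proposition~\ref{prop:gauge} gives
$R(e^t)\asymp t^{-\alpha}(\log t)^{-\alpha'}$.  If $\alpha=q/n$, then
under the assumptions of Corollary~\ref{cor:gp}, $K$ is trace-class
exactly when $n\alpha'>\gamma+1$.  If $\alpha=1$, then $K$ is
trace-class for all data exactly when $\alpha'>1+\max\{m,d\}/2$.  This
last condition fails once $n$ is large, whereas \eqref{eq:qh} does not
involve $n$.  So no density with $\alpha=1$ satisfies \eqref{eq:qh},
and part 2 of Theorem~\ref{thm:main} is strictly stronger than
Theorem~\ref{thm:qh} for every choice of $n$, $p$, $d$ and $a$.

It is natural to ask whether some criterion in terms of flags holds
for all mixing densities.  The next result, proved in
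Appendix~\ref{app:irreg}, shows that none does.

\begin{proposition}
  \label{prop:irreg}
  Let $p=d=a=1$, $X=(1,c,0,0)^T$ and $y=(0,0,1,c)^T$.  There is a
  mixing density satisfying ($S3$) and ($S4$) for which $K$ is
  trace-class when $c=5$, but not when $c=1$.  These two data sets have
  the same flags, with the same $G_k$ and $\gamma_k$.
\end{proposition}

\section{Mixing densities that are polynomial near the origin}
\label{sec:poly}

In this case compactness always fails, but Lemma~\ref{lem:C} still
yields a spectral gap.  No condition is needed beyond our standing
assumptions; in particular, we assume neither $c>m/2$ nor ($S4$).

\begin{theorem}
  \label{thm:poly}
  Suppose that $h(u)\asymp u^c$ near the origin, where $c>-1$, and
  that the posterior is proper.  Then $K$ is not compact, but
  $\|K\|_0<1$.  The DA chain converges in total variation at the
  geometric rate $\|K\|_0$ from $\pi$-almost every starting point.  It
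  does so from every starting point if
  $\int u^\gamma\mu(du)<\infty$, as is the case for Student's $t$
  errors.
\end{theorem}

\begin{proof}
  Let $\alpha=c+1+d/2$, and choose $\eta$ such that $h(u)\asymp u^c$
  on $(0,\eta]$.  Then
  $\mu((\eta e^{-k-1},\eta e^{-k}])\asymp e^{-\alpha k}$ for $k\ge0$,
  and
  \[
  L(s)\asymp(1+s)^{-\alpha}\asymp\sum_{k\ge0}e^{-\alpha k}
  \exp\{-s\eta e^{-k}/2\}\;.
  \]
  In particular, $R$ is bounded away from zero, so $K$ is not compact.

  For $j\in\{0,1,\dots\}^n$, let $|j|=\sum_ij_i$ and
  \[
  z^j=(\eta e^{-j_1},\dots,\eta e^{-j_n})\;,\qquad
  \pi_j=\pi(\cdot|z^j)\;,\qquad w_j=e^{-\alpha|j|}C(z^j)\;.
  \]
  The estimate for $L$ shows that $\pi\asymp\sum_jw_j\pi_j$ as
  measures.  Propriety therefore gives $\sum_jw_j<\infty$.  Fix
  $f\in L^2(\pi)$, and let $f_j$ and $v_j$ be its mean and variance
  under $\pi_j$.  The function
  $C(z)\Var(f|z)=\inf_t\int(f-t)^2e^{-r\cdot z/2}\,\omega(d\theta)$ is
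  non-increasing in $z$.  Hence
  \begin{equation}
    \label{eq:dirichlet}
    \langle f,(I-K)f\rangle=\int\Var(f|z)\,\pi_Z(dz)
    \gtrsim\sum_jw_jv_j\;.
  \end{equation}
  Since $\Var_\pi(f)\lesssim\sum_jw_j[v_j+(f_j-f_0)^2]$, the bound
  $\|K\|_0<1$ will follow once we show that
  $\sum_jw_j(f_j-f_0)^2\lesssim\sum_jw_jv_j$.

  We use a path argument in the style of \citet{ds}.  Join $j$ to $0$
  through the points $j^{(k)}$ with coordinates $\max\{j_i-k,0\}$, for
  $0\le k\le N_j=\max_ij_i$.  We have
  $z^{j^{(k)}}\le z^{j^{(k+1)}}\le e\,z^{j^{(k)}}$ in each coordinate.
  The monotonicity and homogeneity of $C$ then give
  $\pi_{j^{(k+1)}}\le e^\gamma\pi_{j^{(k)}}$.  So
  $(f_{j^{(k+1)}}-f_{j^{(k)}})^2\le e^\gamma v_{j^{(k)}}$, and by the
  Cauchy--Schwarz inequality,
  \begin{equation}
    \label{eq:path}
    (f_j-f_0)^2\lesssim\sum_{k<N_j}(k+1)^2v_{j^{(k)}}\;.
  \end{equation}

  Let $(\cF,b)$ order $z^j$.  For every $j'$ such that the same pair
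  orders $z^{j'}$, Lemma~\ref{lem:C} gives
  $w_{j'}\asymp e^{-\Psi(j')}$, where $\Psi$ is the linear function
  $\Psi(j')=\alpha|j'|-\sum_l\gamma_lj'_{b_l}$.  This applies to each
  $j^{(k)}$.  It also applies to all positive integer multiples of
  $e^{(k)}=j^{(k)}-j^{(k+1)}$, which for $k<N_j$ is the nonzero
  indicator vector of $\{i:j_i>k\}$.  As $w$ is summable over these
  multiples, $\Psi(e^{(k)})>0$.  There are only finitely many pairs
  $(\cF,b)$ and indicator vectors, so $\Psi(e^{(k)})\ge\epsilon$ for a
  fixed $\epsilon>0$.  Thus $w_j\lesssim e^{-\epsilon k}w_{j^{(k)}}$
  for $k\le N_j$.  For given $k$ and $j'$, at most $(k+1)^n$ points $j$
  have $j^{(k)}=j'$.  It now follows from \eqref{eq:path} that
  \[
  \sum_jw_j(f_j-f_0)^2\lesssim
  \sum_{k\ge0}(k+1)^{n+2}e^{-\epsilon k}\sum_{j'}w_{j'}v_{j'}\;,
  \]
  which is the required bound.

  Finally, if the chain starts at $\theta$, then the first latent
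  vector has a density with respect to $\pi_Z$ whose squared $L^2$
  norm is proportional to $\int e^{-r\cdot z}C(z)^{-1}\mu^n(dz)$.
  Since $1/C(z)\lesssim\max_iz_i^\gamma$, this is finite if all $r_i$
  are positive, or if $\int u^\gamma\mu(du)<\infty$.  The next state
  then has a density in $L^2(\pi)$, and the total variation distance
  after $t$ steps is $O(\|K\|_0^{t-1})$.
\end{proof}

\section{The Haar PX-DA algorithm}
\label{sec:Haar}

The Haar PX-DA algorithm \citep{rh,hjkq} inserts one extra move between
the two steps of the DA algorithm.  The latent vector $z$ is replaced by
$vz$, where $v>0$ is drawn from the density proportional to
\[
v^{n+\frac{d(d+1-2a)}2-1}\prod_{i=1}^nh(vz_i)\;.
\]
We assume that this function is integrable for $\pi_Z$-almost every
$z$.  The extra move acts on $L^2(\pi_Z)$ as an orthogonal projection,
$\Pi$ \citep{hm,kh}.  The Markov operator of the algorithm is therefore
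$\tilde K=P\Pi P^*$, and $0\le\tilde K\le K$.  By the min-max principle,
the sufficient conditions above carry over.

\begin{corollary}
  If $R(s)\to0$, then $\tilde K$ is compact, and its ordered eigenvalues
  are bounded by those of $K$.  If \eqref{eq:univ} holds, or if
  $\cS(g,\cF)<\infty$ for some upper gauge $g$ and every flag, then
  $\tilde K$ is trace-class.  Under the hypotheses of
  Theorem~\ref{thm:poly}, $\|\tilde K\|_0<1$.
\end{corollary}

We do not claim that these conditions are necessary for $\tilde K$.

\bigskip
\noindent{\LARGE\bf Appendices}
\appendix

\section{Proof of Proposition~\ref{prop:gauge}}
\label{app:gauge}

Suppose that $h$ is positive on $(0,\eta)$.  The part of
$L(2s)=\int e^{-su}\mu(du)$ coming from $u>s^{-1/2}/2$ is at most
$e^{-\sqrt s/4}L(s)$.  Substituting $u=v/2$ in the rest, we find that,
for large $s$,
\begin{equation}
  \label{eq:Rup}
  R(s)\le\sup_{v\le s^{-1/2}}\frac{h(v/2)}{h(v)}+e^{-\sqrt s/4}\;.
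\end{equation}
Hence $R(e^t)\lesssim g(t/2)+e^{-t}$.

For the lower bound, take $\eta$ so small that the hypothesis holds on
$(0,\eta)$.  The same substitution gives
$R(s)\gtrsim g(\log s)\,\psi_s([1/s,\eta))$.  By Markov's inequality,
$\psi_s((0,1/s))\le e^{1/2}R(s)$.  Also, $\psi_s([\eta,\infty))\to0$,
because $\mu((0,\eta/2))>0$.  So if $s$ is large and $R(s)\le1/4$, then
$\psi_s([1/s,\eta))\ge1/2$ and $R(s)\gtrsim g(\log s)$.  If $R(s)>1/4$,
the same conclusion holds because $g$ is bounded. \qed

\section{Part 2 of Theorem~\ref{thm:main} when $d-1<m<d$}
\label{app:small}

Let $\delta=d-m\in(0,1)$, and recall that $J_{d/2}$ and $J_{m/2}$ are
finite.  By Lemma~\ref{lem:C},
$1/C(z)\lesssim\sum_{(\cF,b)}\prod_kz_{b_k}^{\gamma_k}$.  Fix
$(\cF,b)$, and use the coordinates $v_k=W^T\lambda_{b_k}$.  The vectors
$x_{b_l}$, $l\in\cX$, form a basis of $\RR^p$.  So $\det W_2$ is a
nonzero multiple of $\det(v_k-w_k)_{k\notin\cX}$, where each $w_k$ is a
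linear combination of the $v_l$, $l\in\cX$.  After integrating out $z$
and using $R\le1$, we are left to bound
\[
\int\big|\det(v_k-w_k)_{k\notin\cX}\big|^{-\delta}\,
\prod_k\|v_k\|^{-2\gamma_k}M_{\gamma_k}(\|v_k\|^2)\,dv_1\cdots dv_q\;.
\]
The absolute determinant is the product, over $k\notin\cX$, of the
distance from $v_k-w_k$ to the span of the earlier columns.  This
distance is at least the distance from $v_k$ to an affine hyperplane
that depends only on the earlier columns and the $v_l$, $l\in\cX$.
Integrate out the $v_k$, $k\notin\cX$, in decreasing order of $k$.  The
remaining integrals give a multiple of $J_{d/2}^{\,p}$, so it suffices
to bound
\[
\int_{\RR^d}\|v\|^{-m}M_{m/2}(\|v\|^2)\,|e^Tv-x|^{-\delta}\,dv
\]
uniformly over unit vectors $e$ and real $x$.

Consider the sphere $\|v\|=\varrho$.  If $\varrho<|x|/2$, then
$|e^Tv-x|\ge\varrho$ on it.  If $\varrho>2|x|$, then the average of
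$|e^Tv-x|^{-\delta}$ over it is $\lesssim\varrho^{-\delta}$.  This is
clear for $d=1$, and for $d\ge2$ it holds because $\delta<1$ and
$e^Tv/\varrho$ has a bounded density on $[-3/4,3/4]$.  These two ranges
contribute $\lesssim J_{m/2}$.  Since $M_{m/2}$ is bounded, the shell
$|x|/2\le\|v\|\le2|x|$ contributes
$\lesssim|x|^{-m}|x|^{d-\delta}=1$. \qed

\section{Proof of Proposition~\ref{prop:irreg}}
\label{app:irreg}

Here $m=3$ and
$1/C(z)\propto(z_1+c^2z_2)^{1/2}(z_3+c^2z_4)^{3/2}$.  By \eqref{eq:T}
and \eqref{eq:W}, $T\asymp T_{1/2}T_{3/2}$, where
\[
T_b=\int_0^\infty\big[M_b(s)R(c^2s)+R(s)M_b(c^2s)\big]\frac{ds}s\;.
\]
In view of Lemma~\ref{lem:tail} and part 1 of Theorem~\ref{thm:main},
it is enough to find $h$ such that
\begin{equation}
  \label{eq:goal}
  \int_1^\infty R(s)^2\,\frac{ds}s=\infty\qquad\mbox{and}\qquad
  \int_1^\infty\min\{R(s),R(25s)\}^{\frac12}\,\frac{ds}s<\infty\;.
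\end{equation}
Let $N=1001$.  Up to normalization, let $\mu$ spread mass
$w_k=(k!)^{-250}$ uniformly over the block $[N^{-k},(1+1/k)N^{-k}]$,
for each $k\ge1$.  All moments of $\mu$, positive and negative, are
finite.  So this defines a mixing density satisfying ($S3$) and ($S4$).

Let $k\ge2$ and $s=2xN^k\log k$, where $1/4\le x\le250$.  The $k$th
block contributes $\asymp w_kk^{-x}$ to $L(s)$, and the later blocks
contribute $\lesssim w_kk^{-250}$.  For $i\ge1$, block $k-i$
contributes at most a constant times
\[
w_kk^{250i-xN^i}\le w_kk^{-x}k^{-(i-1)}\;,
\]
because $(N^i-1)/4-250i\ge i-1$.  Thus $L(s)\asymp w_kk^{-x}$, and
$R(s)\asymp k^{-x}$ for $1/4\le x\le125$.

The range $1/4\le x\le1/2$ shows that the first integral in
\eqref{eq:goal} is $\gtrsim\sum_k1/k$.  The range $3\le x\le125$ shows
that $R(s)\lesssim(\log s)^{-3}$ on the intervals
$[6N^k\log k,\,250N^k\log k]$.  The endpoints of each of these
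intervals have ratio $250/6>25$.  The endpoints of the gaps between
them have ratio tending to $6N/250<25$.  So, for large $s$, at least
one of $s$ and $25s$ lies in one of the intervals.  Hence
$\min\{R(s),R(25s)\}\lesssim(\log s)^{-3}$, and the second integral
converges. \qed

\begin{thebibliography}{99}

\bibitem[Diaconis and Stroock(1991)]{ds}
Diaconis, P. and Stroock, D. (1991). Geometric bounds for eigenvalues
of Markov chains. \textit{Ann. Appl. Probab.} \textbf{1} 36--61.

\bibitem[Fern\'andez and Steel(1999)]{fs}
Fern\'andez, C. and Steel, M. F. J. (1999). Multivariate Student-$t$
regression models: Pitfalls and inference. \textit{Biometrika}
\textbf{86} 153--167.

\bibitem[Hamura(2024)]{ham24}
Hamura, Y. (2024). A short note on the efficiency of Markov chains for
Bayesian linear regression models with heavy-tailed errors.
arXiv:2410.17070.

\bibitem[Hamura(2026)]{ham26}
Hamura, Y. (2026). Trace-class results for MCMC algorithms for
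Student-$t$ regression models. arXiv:2606.05672.

\bibitem[Hobert et al.(2018)]{hjkq}
Hobert, J. P., Jung, Y. J., Khare, K. and Qin, Q. (2018). Convergence
analysis of MCMC algorithms for Bayesian multivariate linear regression
with non-Gaussian errors. \textit{Scand. J. Stat.} \textbf{45} 513--533.

\bibitem[Hobert and Marchev(2008)]{hm}
Hobert, J. P. and Marchev, D. (2008). A theoretical comparison of the
data augmentation, marginal augmentation and PX-DA algorithms.
\textit{Ann. Statist.} \textbf{36} 532--554.

\bibitem[Jung and Hobert(2014)]{jh}
Jung, Y. J. and Hobert, J. P. (2014). Spectral properties of MCMC
algorithms for Bayesian linear regression with generalized hyperbolic
errors. \textit{Statist. Probab. Lett.} \textbf{95} 92--100.

\bibitem[Khare and Hobert(2011)]{kh}
Khare, K. and Hobert, J. P. (2011). A spectral analytic comparison of
trace-class data augmentation algorithms and their sandwich variants.
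\textit{Ann. Statist.} \textbf{39} 2585--2606.

\bibitem[Liu(1996)]{liu}
Liu, C. (1996). Bayesian robust multivariate linear regression with
incomplete data. \textit{J. Amer. Statist. Assoc.} \textbf{91}
1219--1227.

\bibitem[Qin and Hobert(2018)]{qh}
Qin, Q. and Hobert, J. P. (2018). Trace-class Monte Carlo Markov chains
for Bayesian multivariate linear regression with non-Gaussian errors.
\textit{J. Multivariate Anal.} \textbf{166} 335--345. arXiv:1602.00136.

\bibitem[Qin et al.(2019)]{qhk}
Qin, Q., Hobert, J. P. and Khare, K. (2019). Estimating the spectral
gap of a trace-class Markov operator. \textit{Electron. J. Stat.}
\textbf{13} 1790--1822.

\bibitem[Roy and Hobert(2010)]{rh}
Roy, V. and Hobert, J. P. (2010). On Monte Carlo methods for Bayesian
multivariate regression models with heavy-tailed errors.
\textit{J. Multivariate Anal.} \textbf{101} 1190--1202.

\bibitem[Wu(2004)]{wu}
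Wu, L. (2004). Essential spectral radius for Markov semigroups (I):
Discrete time case. \textit{Probab. Theory Related Fields} \textbf{128}
255--321.

\end{thebibliography}

\end{document}
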